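\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Fully parabolic chemotaxis models with signal-dependent sensitivity
of arbitrary size: Boundedness of radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fully parabolic chemotaxis system
\begin{equation}\label{E:CM}\tag{CM}
\begin{dcases}
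u_t=\Delta u-\nabla\cdot\big(u\chi(v)\nabla v\big), & x\in\Omega,\\
\tau v_t=\Delta v-\mu v+f(u), & x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0, & x\in\partial\Omega,
\end{dcases}
\end{equation}
with $\tau,\mu>0$. For $f(u)=u$ and $\chi(v)=\chi_0/(1+v)^\beta$ with $\beta>1$,
it was asserted in 2010 that solutions are bounded however large $\chi_0$ is.
That proof has a gap, and later results require $\chi_0$ or a time constant to
be small. We prove the assertion for radial solutions in every dimension
$N\ge2$. More generally, all radial solutions in a ball are global and bounded
whenever $\chi$ is bounded, $\int_0^\infty s\chi(s)^2\,ds<\infty$, and $f\ge0$
grows at most polynomially. The sizes of $\chi$, $\tau$ and the data are
unrestricted. Nonradial solutions are not covered.

The proof tests the signal equation against a weight adapted to $\chi$. This
shows that, near each point, the drift is small on all but a bounded number of
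scales. Logarithmic estimates for the mass function then show that a ball of
radius $\rho$ carries mass at most $C_\eps\rho^{N-\eps}$, for every $\eps>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

We consider the Keller--Segel system
\begin{equation}\label{E:main}
\begin{dcases}
u_t=\Delta u-\nabla\cdot\big(u\chi(v)\nabla v\big), & x\in\Omega,\\
\tau v_t=\Delta v-\mu v+f(u), & x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0, & x\in\partial\Omega,
\end{dcases}
\end{equation}
in a bounded domain $\Omega\subset\R^N$. Cells of density $u$ secrete a signal
of concentration $v$ at the rate $f(u)$, and they follow its gradient with the
\textit{sensitivity} $\chi(v)$. The system is \textit{fully parabolic} if
$\tau>0$ and \textit{parabolic-elliptic} if $\tau=0$. When $f(u)=u$, $\chi$ is a
positive constant and $N\ge3$, radial solutions can blow up in finite time
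\cite{W13}. A basic question is how fast $\chi(v)$ must decay as $v\to\infty$
to prevent this. In the following review $f(u)=u$.

The first case to be studied in depth was the Weber--Fechner law
\begin{equation}\label{E:WF}
\chi(v)=\frac{\chi_0}{v}.
\end{equation}
Here the size of $\chi_0$ matters. For $\tau=1$, solutions are global and
bounded if $\chi_0<\sqrt{2/N}$ \cite{W11,F15}, and a slightly larger range is
available in the plane \cite{L16}. For $\tau=0$ and $N\ge3$, radial solutions
can blow up if $\chi_0>2N/(N-2)$ \cite{NS}.

One expects the size of $\chi_0$ to be irrelevant once the decay is faster, as
for
\begin{equation}\label{E:power}
\chi(v)=\frac{\chi_0}{(1+v)^\beta},\qquad \beta>1.
\end{equation}
Winkler \cite{W10} asserted that, for $\tau=1$, solutions are then global and
bounded for every $\chi_0>0$ and every $N$. Mizukami and Yokota \cite{MY}
pointed out that this proof has a gap, as does a later attempt to repair it.
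For $\tau=\mu=1$ they proved boundedness under the condition
\begin{equation}\label{E:MY}
\chi_0<\beta(1+\eta)^{\beta-1}\sqrt{2/N},
\end{equation}
where $\eta$ is a lower bound for $v$ computed from the initial data.

Large $\chi_0$ has since been reached by making some other part of the system
favorable. Fujie and Senba treated radial planar solutions for small $\tau$
\cite{FS16}, and general dimensions when $u_t$ carries a small time constant
\cite{FS18}. Ahn and Hwang \cite{AH} treated planar problems with $\tau=0$. Le
\cite{Le} treated $N\le4$ with $\Delta u$ replaced by a diffusion of porous
medium type. For $\tau=0$, any $N$, $\beta\ge1$ and $f(u)=\nu u^\gamma$, Chen,
Ruau and Shen \cite{CRS} obtained boundedness when
$\chi_0<2(2\beta-1)/\max\{2,\gamma N\}$. To our knowledge, the assertion of
\cite{W10} has remained unproved for $N\ge3$, even for radial solutions.

The purpose of this paper is to prove it in the radial class, which is the
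class of the blow-up examples in \cite{W13,NS}. The result holds for every
$\tau>0$ and every polynomially growing production rate. It also allows
sensitivities that differ from \eqref{E:WF} only by a power of a logarithm.

\subsection{Definitions and notation}

From now on $\Omega=B_R(0)\subset\R^N$ with $N\ge2$ and $R>0$. We assume that
$\tau,\mu,\nu,\gamma>0$ and
\begin{equation}\label{E:coeff}
\chi\in C^2([0,\infty))\cap L^\infty(0,\infty),\qquad
f\in C^1([0,\infty)),\qquad 0\le f(s)\le\nu(1+s)^\gamma .
\end{equation}
The initial data satisfy
\begin{equation}\label{E:data}
u_0\in C(\overline\Omega),\quad v_0\in W^{1,\infty}(\Omega),\quad
u_0,v_0\ \text{nonnegative and radially symmetric}.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\omega_N$ for the area
of the unit sphere. Radial functions are also regarded as functions of $r=|x|$.
The letters $c,C$ stand for positive constants that may change from line to
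line.

\begin{definition}
A {\rm classical solution} of \eqref{E:main} on $(0,T)$ is a pair of
nonnegative functions in
$C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$ that
satisfies \eqref{E:main} pointwise, with
$v\in L^\infty_{\rm loc}([0,T);W^{1,p}(\Omega))$ for some $p>N$. It is
{\rm global} if $T=\infty$.
\end{definition}

The following result is standard. See \cite[Lemma 3.1]{BBTW}, whose proof does
not depend on the value of $\tau>0$. Radial symmetry follows from uniqueness.

\begin{proposition}[Local existence]\label{P:local}
Under \eqref{E:coeff} and \eqref{E:data}, system \eqref{E:main} has a unique
classical solution with initial data $(u_0,v_0)$ on a maximal interval
$(0,T_{\max})$. The solution is radial, and $\int_\Omega u=\int_\Omega u_0$. If
$T_{\max}<\infty$, then
\[
\limsup_{t\nearrow T_{\max}}
\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)=\infty .
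\]
\end{proposition}

\subsection{Statements of the main results}

Our first theorem concerns \eqref{E:main}. It is proved in Section~\ref{S:bdd}.

\begin{theorem}[Boundedness and global existence with sensitivity of arbitrary size]
\label{T:main}
Assume \eqref{E:coeff}, \eqref{E:data} and
\begin{equation}\label{E:decay}
\int_0^\infty s\,\chi(s)^2\,ds<\infty .
\end{equation}
Then $T_{\max}=\infty$ and
\[
\sup_{t\ge1}\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\]
\end{theorem}

\begin{corollary}\label{C:power}
Let $f(u)=\nu u^\gamma$ with $\gamma\ge1$, and let $\chi_0\in\R$. Suppose that
\[
\chi(v)=\frac{\chi_0}{(1+v)^\beta}\ \text{ with }\beta>1,
\qquad\text{or}\qquad
\chi(v)=\frac{\chi_0}{(1+v)\log^{\sigma}(e+v)}\ \text{ with }\sigma>\tfrac12 .
\]
Then every solution of \eqref{E:main} with data satisfying \eqref{E:data} is
global and bounded.
\end{corollary}

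Our second theorem is the linear estimate behind Theorem~\ref{T:main}. Let
$T\in(0,\infty]$, and let $u\in C^{2,1}(\overline\Omega\times(0,T))$ be a
nonnegative radial solution of
\begin{equation}\label{E:linear}
u_t=\Delta u-\nabla\cdot(u\bb)\ \text{ in }\Omega,\qquad
\frac{\partial u}{\partial n}=\bb\cdot n=0\ \text{ on }\partial\Omega,
\end{equation}
where $\bb=b(|x|,t)\,x/|x|$ belongs to $C^{1,0}(\overline\Omega\times(0,T))$.
The mass $m\coloneqq\int_\Omega u$ is constant in time. We assume that there
are $\Lambda>0$ and $\psi\in C^{2,1}(\overline\Omega\times(0,T))$ with
\begin{equation}\label{E:H}
0\le\psi\le\Lambda,\qquad
\tau\psi_t\ge\Delta\psi+|\bb|^2-\Lambda\ \text{ in }\Omega,\qquad
\frac{\partial\psi}{\partial n}=0\ \text{ on }\partial\Omega .
\end{equation}

\begin{theorem}[Mass estimate for drifts of arbitrary size]\label{T:linear}
Assume \eqref{E:linear} and \eqref{E:H}. For every $\eps\in(0,1)$ and $t_*>0$
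there is $C=C(N,R,\tau,\Lambda,\eps,t_*)$ such that
\begin{equation}\label{E:Morrey}
\int_{\Omega\cap B_\rho(x_0)}u(x,t_0)\,dx\le C\,m\,\rho^{N-\eps}
\qquad\text{for all }x_0\in\overline\Omega,\ \rho>0,\ t_*\le t_0<T .
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{S:linear}.

\subsection{Remarks}

\begin{remark}[Comparison with earlier results]
\leavevmode
\begin{itemize}
\item[(1)] For radial data, Corollary~\ref{C:power} removes \eqref{E:MY} and
the smallness of the time constants in \cite{FS16,FS18}. It applies to linear
diffusion, and it puts no upper bound on $N$ or $\gamma$.
\item[(2)] Condition \eqref{E:decay} involves neither the sign of $\chi$ nor
its values on bounded intervals. The potential $\int_0^v\chi$ may be unbounded,
as in the second example of Corollary~\ref{C:power} with $\sigma\le1$.
\end{itemize}
\end{remark}

\begin{remark}[Ideas of the proof and their origins]
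\leavevmode
\begin{itemize}
\item[(1)] The starting point comes from \cite[Section 4]{CRS}. There the
elliptic signal equation is tested against $u^p(1+v)^{1-2\beta}$, which bounds
the squared drift $|\nabla v|^2/(1+v)^{2\beta}$ with the weight $u^p$. The
result must then be absorbed by diffusion, and this restricts $\chi_0$. We keep
the factor $(1+v)^{1-2\beta}$, which is a multiple of $\Psi'(v)$ in
\eqref{E:Psi}. We replace $u^p$ by cutoffs, by the Newtonian kernel and by the
heat kernel. A localized test of this kind appears in \cite{AH} for $\tau=0$.
\item[(2)] The heat kernel shows that the drift is small on most scales. This
step needs $\tau>0$. Shi, Wang and Yang \cite{SWY1,SWY2} use a heat kernel
representation for a similar purpose in consumption models, together with a
local entropy inequality. No such entropy is known for \eqref{E:main} with
\eqref{E:power}.
\item[(3)] Two dangers remain. Mass might be carried inward just before the
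time of observation, and it might be held at the origin by a drift acting on
much smaller scales. The heat kernel bound at the scale of observation detects
neither. Lemmas~\ref{L:transport} and~\ref{L:origin} exclude them without any
smallness assumption. They apply the logarithmic estimate of Moser \cite{M64}
to the mass function of J\"ager and Luckhaus \cite{JL}. The final compactness
and iteration argument follows the scheme of Caffarelli \cite{C89}.
\end{itemize}
\end{remark}

\begin{remark}[What is not proved]
Radial symmetry is essential to our argument, because it gives the mass
function a scalar equation with a maximum principle. We do not prove the
assertion of \cite{W10} for nonradial data. We also do not treat the borderline
case \eqref{E:WF}.
\end{remark}

Section~\ref{S:prelim} collects facts on the heat semigroup and derives the
estimates for the drift. Sections~\ref{S:linear} and~\ref{S:bdd} prove
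Theorems~\ref{T:linear} and~\ref{T:main}, in that order.

\section{Preliminaries}\label{S:prelim}

\subsection{The Neumann heat semigroup}

Let $e^{t\Delta}$ be the Neumann heat semigroup on the ball $\Omega$, and let
$G(x,y,t)$ be its kernel.

\begin{lemma}[{\cite{LY}}]\label{L:kernel}
For every $t_1>0$ there are $c,C>0$ such that
\[
c\,t^{-N/2}e^{-C|x-y|^2/t}\le G(x,y,t)\le C\,t^{-N/2}e^{-c|x-y|^2/t}
\qquad\text{for }x,y\in\overline\Omega,\ 0<t\le t_1 .
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.3]{W10b}}]\label{L:semigroup}
There is $C>0$ such that, for all $t>0$,
\[
\|\nabla e^{t\Delta}w\|_\infty\le C(1+t^{-1/2})\|w\|_\infty,\qquad
\|e^{t\Delta}\nabla\cdot\mathbf w\|_\infty\le C(1+t^{-3/4})\|\mathbf w\|_{2N}.
\]
The second estimate holds for $w\in L^\infty(\Omega)$ replaced by a vector
field $\mathbf w\in C^1(\overline\Omega;\R^N)$ with $\mathbf w\cdot n=0$ on
$\partial\Omega$.
\end{lemma}

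\subsection{The mass function}

In the rest of this section we assume \eqref{E:linear} and \eqref{E:H}. Set
\[
M(r,t)\coloneqq\int_0^r u(s,t)\,s^{N-1}\,ds,\qquad
q(r,t)\coloneqq b(r,t)+\frac{N-1}{r}.
\]
Integrating \eqref{E:linear} over $B_r(0)$ gives
\begin{equation}\label{E:M}
M_t=M_{rr}-qM_r,\qquad M_r\ge0,
\end{equation}
with $M(0,t)=0$ and $M(R,t)=m/\omega_N$.

To avoid a separate discussion of $\partial\Omega$, we extend these functions
to $R<r<2R$ by
\[
M(r,t)\coloneqq\frac{2m}{\omega_N}-M(2R-r,t),\qquad q(r,t)\coloneqq-q(2R-r,t).
\]
The extended $M$ is $C^1$ and satisfies $0\le M\le2m/\omega_N$. The functions
$M_{rr}$ and $q$ are locally bounded in $(0,2R)\times(0,T)$, and \eqref{E:M}
holds there for $r\ne R$.

\subsection{Fundamental estimates for the drift}

The first estimate bounds the drift on every scale.

\begin{proposition}\label{P:every}
There is $K=K(N,R,\tau,\Lambda)$ such that, whenever $0<h\le R/4$ and
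$h^2<t<T$,
\begin{align}
\int_{t-h^2}^t\int_0^h b^2\,r\,dr\,ds&\le Kh^2,\label{E:newton}\\
\int_{t-h^2}^t\int_{p-h}^{p+h}q^2\,dr\,ds&\le Kh
\qquad\text{for }4h\le p\le 2R-4h.\label{E:carleson}
\end{align}
\end{proposition}

\begin{proof}
Let $\phi\in C^2(\overline\Omega)$ be nonnegative with
$\partial\phi/\partial n=0$. Multiplying the inequality in \eqref{E:H} by $\phi$
and integrating, we find
\begin{equation}\label{E:test}
\int_{t-h^2}^t\int_\Omega|\bb|^2\phi
\le\Lambda(\tau+h^2)\|\phi\|_1+\Lambda h^2\|\Delta\phi\|_1 .
\end{equation}

For \eqref{E:newton}, fix a smooth function $\zeta\ge0$ that equals $1$ on
$[0,1]$ and $0$ on $[2,\infty)$. For $0<a\le h$ take
$\phi=\zeta(|x|/h)(|x|^2+a^2)^{(2-N)/2}$. The function
\[
\Delta(|x|^2+a^2)^{(2-N)/2}=-N(N-2)\,a^2(|x|^2+a^2)^{-(N+2)/2}
\]
has an $L^1(\R^N)$ norm independent of $a$. Hence $\|\phi\|_1\le Ch^2$ and
$\|\Delta\phi\|_1\le C$. Letting $a\to0$ in \eqref{E:test} gives
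\eqref{E:newton}.

For \eqref{E:carleson}, reflection reduces the claim to $p\le R$ and to the
part of $[p-h,p+h]$ lying in $[0,R]$. Choose a radial $\phi$ with values in
$[0,1]$ that equals $1$ on this part, vanishes for $|r-p|\ge2h$, and satisfies
$|\Delta\phi|\le Ch^{-2}$. If $p+2h\ge R$, take instead $\phi=1$ on $[p-h,R]$
and $\phi=0$ for $r\le p-2h$. In both cases
\[
\|\phi\|_1\le Chp^{N-1},\qquad \|\Delta\phi\|_1\le Ch^{-1}p^{N-1}.
\]
Since $r\ge p/2$ on $[p-h,p+h]$, \eqref{E:test} bounds the integral of $b^2$ by
$Ch$. The term $(N-1)/r$ is at most $C/h$ there, so it also contributes at most
$Ch$.
\end{proof}

The second estimate says that, around a given point, the drift is small on most
scales, provided that we omit the last moments of each scale. Fix $t_*>0$ and
put
\[
\rho_*\coloneqq\min\{R/8,\sqrt{t_*}/2\}.
\]

\begin{proposition}\label{P:most}
Let $\theta,\delta\in(0,1)$. There is
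$C=C(N,R,\tau,\Lambda,t_*,\theta,\delta)$ such that the following hold for
every $t_0\in[t_*,T)$.
\begin{itemize}
\item[(1)] With $\rho_j=\theta^j\rho_*$,
\[
\sum_{j\ge0}\rho_j^{-N}\int_{t_0-\rho_j^2}^{t_0-\delta\rho_j^2}
\int_0^{\rho_j}b^2r^{N-1}\,dr\,ds\le C .
\]
\item[(2)] With $r_0\in(0,R]$ and $\rho_j=\theta^j\min\{\rho_*,r_0/8\}$,
\[
\sum_{j\ge0}\rho_j^{-1}\int_{t_0-\rho_j^2}^{t_0-\delta\rho_j^2}
\int_{r_0-\rho_j}^{r_0+\rho_j}q^2\,dr\,ds\le C .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Duhamel's formula for $\psi$ and \eqref{E:H} give, for every
$x_0\in\overline\Omega$,
\[
\int_{t_0-\rho_*^2}^{t_0}\int_\Omega
G\Big(x_0,y,\frac{t_0-s}{\tau}\Big)|\bb(y,s)|^2\,dy\,ds
\le\Lambda(\tau+\rho_*^2).
\]
By Lemma~\ref{L:kernel}, the kernel is at least $c\rho_j^{-N}$ when
$|y-x_0|\le2\rho_j$ and $\delta\rho_j^2\le t_0-s\le\rho_j^2$. The number of
intervals $[\delta\rho_j^2,\rho_j^2]$ containing any given point is bounded in
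terms of $\theta$ and $\delta$. Therefore, for either choice of $(\rho_j)$,
\begin{equation}\label{E:sum}
\sum_{j\ge0}\rho_j^{-N}\int_{t_0-\rho_j^2}^{t_0-\delta\rho_j^2}
\int_{\Omega\cap B_{2\rho_j}(x_0)}|\bb|^2\le C .
\end{equation}
Taking $x_0=0$ proves (1).

For (2), take $|x_0|=r_0$. If $|r-r_0|\le\rho_j$ and $r\le R$, the sphere
$\{|y|=r\}$ meets $B_{2\rho_j}(x_0)$ in a set of area at least
$c\rho_j^{N-1}$. Thus \eqref{E:sum} bounds the contribution of $b$ over
$r\le R$. The term $(N-1)/r$ contributes at most
$C\sum_j\rho_j^2/r_0^2\le C$. Finally, the part of
$[r_0-\rho_j,r_0+\rho_j]$ beyond $R$ is the reflection of a subset of the part
below $R$.
\end{proof}

\section{Mass estimate for drifts of arbitrary size}\label{S:linear}

In this section we prove Theorem~\ref{T:linear}. We work with rescaled copies
of the mass function on the rectangles
\[
Q_\rho\coloneqq[-\rho,\rho]\times[-\rho^2,0],\qquad
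Q_\rho^+\coloneqq[0,\rho]\times[-\rho^2,0].
\]
Let $K$ be as in Proposition~\ref{P:every}, and set
$\kappa\coloneqq1-e^{-17(1+K)}\in(0,1)$.

\begin{definition}\label{D:class}
\leavevmode
\begin{itemize}
\item[(1)] The class $\mathcal S$ consists of the pairs $(M,q)$ on $Q_1$ with
the following properties. The function $M$ is $C^1$, $0\le M\le1$, and
$M_{rr},q$ are bounded. Equation \eqref{E:M} holds almost everywhere. The
inequality in \eqref{E:carleson} holds for every rectangle
$[p-h,p+h]\times[t-h^2,t]\subset Q_1$.
\item[(2)] The class $\mathcal S^+$ consists of the pairs $(M,b)$ on $Q_1^+$
with the following properties. The function $M$ is $C^1$, $0\le M\le1$,
$M(0,\cdot)=0$, and $M_{rr},b$ are bounded. Equation \eqref{E:M} holds almost
everywhere with $q=b+(N-1)/r$. Inequality \eqref{E:newton}, and the inequality
in \eqref{E:carleson} for $p\ge4h$, hold whenever the domain of integration
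lies in $Q_1^+$.
\end{itemize}
\end{definition}

\subsection{Two technical lemmas}

The first lemma shows that little mass can travel far in a short time.

\begin{lemma}\label{L:transport}
Let $M$ belong to a pair in $\mathcal S$ or $\mathcal S^+$, and let
$[r_1,r_2]\times[t-h^2,t]$ lie in its domain. In the case of $\mathcal S^+$,
assume also that $r_1\ge4h$. Put $n=\lfloor(r_2-r_1)/(2h)\rfloor$. Then, for
every $s\in[t-h^2,t]$,
\begin{equation}\label{E:transport}
M(r_1,t)\le M(r_2,s)+\kappa^n,\qquad M(r_2,t)\ge M(r_1,s)-\kappa^n .
\end{equation}
\end{lemma}

\begin{proof}
Set $m_0=M(r_2,s)$, $p_j=r_2-2jh$ and
\[
a_j\coloneqq\max_{s\le\sigma\le t}\big(M(p_j,\sigma)-m_0\big)_+,
\qquad 0\le j\le n .
\]
Then $a_0\le1$. We claim that $a_{j+1}\le\kappa a_j$ for $j<n$.

Fix $a>a_j$. Since $M$ is nondecreasing in $r$, the function
\[
w\coloneqq\log\frac{m_0+a-M}{a}
\]
is well defined on $[p_{j+1},p_j]\times[s,t]$. It is nonincreasing in $r$, it
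is nonnegative at time $s$, and it solves $w_t=w_{rr}+w_r^2-qw_r$. Let
$p=p_j-h$ and $\zeta(r)=(1-|r-p|/h)_+$. Then $\int\zeta^2=2h/3$ and
$\int\zeta_r^2=2/h$. By Young's inequality,
\[
\frac{d}{dt}\int\zeta^2w
=\int\big(\zeta^2w_r^2-2\zeta\zeta_rw_r-\zeta^2qw_r\big)
\ge-2\int\zeta_r^2-\frac12\int\zeta^2q^2 .
\]
Integrating from $s$ to $\sigma\in[s,t]$ and using \eqref{E:carleson}, we get
\[
\frac{2h}{3}\,w(p_{j+1},\sigma)\ge\int\zeta^2w(\cdot,\sigma)\ge-4h-\frac{Kh}{2}.
\]
Hence $w(p_{j+1},\sigma)\ge-17(1+K)$, that is,
$M(p_{j+1},\sigma)-m_0\le\kappa a$. Letting $a\searrow a_j$ proves the claim.

Since $r_1\le p_n$, the first inequality in \eqref{E:transport} follows. The
second follows by the same argument applied to $1-M(-r,\cdot)$. This function
is nondecreasing in $r$ and solves \eqref{E:M} with the drift $-q(-r,\cdot)$.
\end{proof}

The second lemma shows that the origin cannot hold mass.

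\begin{lemma}\label{L:origin}
There are $\alpha,C>0$, depending only on $K$, such that every
$(M,b)\in\mathcal S^+$ satisfies
\[
M(r,t)\le Cr^\alpha\qquad\text{for }0\le r\le1,\ -\tfrac12\le t\le0 .
\]
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1.} We show that
\begin{equation}\label{E:growth}
M(h/4,t)\le\kappa\max_{[0,h]\times[t-h^2,t]}M
\qquad\text{whenever }[0,h]\times[t-h^2,t]\subset Q_1^+ .
\end{equation}
After rescaling and shifting time, the rectangle is $[0,1]\times[0,1]$, and
\eqref{E:newton} reads $\int_0^1\!\int_0^1b^2r\,dr\,dt\le K$. Fix $a$ larger
than the maximum of $M$ on it, and put $w\coloneqq-\log(1-M/a)$. Then $w$ is
bounded, nonnegative and nondecreasing in $r$. Moreover, $w(0,\cdot)=0$ and
\[
w_t=w_{rr}-w_r^2-\frac{N-1}{r}w_r-bw_r .
\]

We use a cutoff whose support shrinks to the origin at the initial time:
\[
\zeta(r,t)\coloneqq\big(1-r/\sqrt t\big)_+,\qquad
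y(t)\coloneqq\int_0^1w\,\zeta^2\,r\,dr .
\]
Then $y(0+)=0$ and $\zeta_t=\frac{r}{2t}|\zeta_r|$. An integration by parts
yields
\[
y'=-N\int_0^1\zeta^2w_r+\int_0^1\frac{r^2}{t}\,w\zeta|\zeta_r|
-\int_0^1r\big(\zeta^2w_r^2+2\zeta\zeta_rw_r+\zeta^2bw_r\big).
\]
Because $w(0,t)=0$, the first term equals $-2N\int_0^1w\zeta|\zeta_r|$. It
absorbs the second term, since $r^2\le t$ on the support of $\zeta$. By Young's
inequality,
\[
y'\le2\int_0^1r\zeta_r^2+\frac12\int_0^1rb^2=1+\frac12\int_0^1rb^2 .
\]
Thus $y(1)\le1+K/2$. On the other hand, the monotonicity of $w$ gives
\[
y(1)\ge w(\tfrac14,1)\int_{1/4}^1r(1-r)^2\,dr=\frac{63}{1024}\,w(\tfrac14,1).
\]
Therefore $w(\frac14,1)\le17(1+K)$, that is, $M(\frac14,1)\le\kappa a$. Letting
$a$ decrease to the maximum of $M$ proves \eqref{E:growth}.

\medskip
\noindent\textbf{Step 2.} Fix $t\in[-\frac12,0]$. For $h\le\frac12$, let $A(h)$
be the maximum of $M$ on $[0,h]\times[t-h^2,t]$. Apply \eqref{E:growth} with
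radius $h/2$ at each time in $[t-h^2/64,t]$. This gives
$A(h/8)\le\kappa A(h)$. Since $A(\frac12)\le1$, the lemma follows with
$\alpha=\log(1/\kappa)/\log8$.
\end{proof}

\subsection{Decay on scales with small drift}

\begin{lemma}\label{L:flat}
There is $C_0=C_0(N)$ with the following property. For every
$\theta\in(0,\frac18]$ there is $\delta=\delta(N,K,\theta)\in(0,1)$ such that:
\begin{itemize}
\item[(1)] if $(M,q)\in\mathcal S$ and
$\int_{-1}^{-\delta}\int_{-1}^1q^2\,dr\,dt\le\delta$, then
$\osc_{Q_\theta}M\le C_0\theta$;
\item[(2)] if $(M,b)\in\mathcal S^+$ and
$\int_{-1}^{-\delta}\int_0^1b^2r^{N-1}\,dr\,dt\le\delta$, then
$\max_{Q_\theta^+}M\le C_0\theta^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta$. In each case we consider a sequence of solutions $M_k$ satisfying
the hypothesis with $\delta=1/k$. It suffices to show that, along a
subsequence, the upper limit of the quantity to be estimated is at most
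$C(N)\theta$, respectively $C(N)\theta^N$. The lemma then follows by
contradiction with any $C_0>C(N)$.

\medskip
\noindent\textbf{Step 1.} We pass to the limit. Let $\phi$ be smooth and
compactly supported in the interior of the rectangle. Multiplying \eqref{E:M}
by $M_k\phi^2$ and using $0\le M_k\le1$, we obtain
\[
\iint(\partial_rM_k)^2\phi^2\le C\iint\big(|\phi\phi_t|+\phi_r^2+q_k^2\phi^2\big).
\]
So $\partial_rM_k$ is bounded in $L^2_{\rm loc}$. Consequently
$q_k\partial_rM_k\to0$ in $L^1_{\rm loc}$ in case (1), and
$b_k\partial_rM_k\to0$ in $L^1_{\rm loc}$ in case (2).

Along a subsequence, $M_k\to V$ weakly-$*$ in $L^\infty$, with $0\le V\le1$. In
the interior, $V$ is a distributional solution, and hence a smooth solution, of
\begin{equation}\label{E:limit}
V_t=V_{rr}\ \text{ in case (1)},\qquad
V_t=V_{rr}-\frac{N-1}{r}V_r\ \text{ in case (2)} .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We estimate $V$. In case (1), interior estimates for
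the heat equation give an absolute constant $C_1$ with
\begin{equation}\label{E:V1}
|V_r|+|V_t|\le C_1\qquad\text{on }[-\tfrac12,\tfrac12]\times[-\tfrac14,0).
\end{equation}
In case (2), set
\[
F(z)\coloneqq\int_0^z\sigma^{N-1}e^{-\sigma^2/4}\,d\sigma,\qquad
\overline V(r,t)\coloneqq\frac{F\big(r/\sqrt{t+1/2}\big)}{F(1/2)} .
\]
The function $\overline V$ solves the second equation in \eqref{E:limit}. It is
at least $1$ for $r=\frac12$, and also for $t=-\frac12$ and $r>0$. By
Lemma~\ref{L:origin}, $V\le Cr^\alpha$ for $t\ge-\frac12$. The maximum
principle on $[a,\frac12]\times[-\frac12,0)$ therefore gives
$V\le\overline V+Ca^\alpha$. Letting $a\to0$, we find $C_2=C_2(N)$ with
\begin{equation}\label{E:V2}
V(r,t)\le C_2r^N\qquad\text{on }(0,\tfrac12]\times[-\tfrac14,0).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We turn weak convergence into pointwise bounds, up to
the final time. Choose $h\in(0,\theta/4]$, independent of $k$, such that
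$\kappa^{\lfloor\theta/(2h)\rfloor}\le\theta^N$. For $t\in[-\theta^2,0]$, let
$A_k(t)$ be the mean of $M_k$ over $[2\theta,3\theta]\times[t-h^2,t]$.
Monotonicity in $r$ and Lemma~\ref{L:transport} on $[\theta,2\theta]$ give
\begin{equation}\label{E:upper}
M_k(r,t)\le A_k(t)+\theta^N\qquad\text{for }r\le\theta .
\end{equation}
The functions $A_k$ are uniformly Lipschitz in $t$. They therefore converge
uniformly to the corresponding means of $V$.

In case (2), \eqref{E:V2} and \eqref{E:upper} yield
\[
\limsup_{k\to\infty}\,\max_{Q_\theta^+}M_k\le(3^NC_2+1)\theta^N .
\]
In case (1), let $A_k^-(t)$ be the mean of $M_k$ over
$[-3\theta,-2\theta]\times[t-h^2,t]$. The second inequality in
\eqref{E:transport}, applied on $[-2\theta,-\theta]$, gives
$M_k(r,t)\ge A_k^-(t)-\theta^N$ for $r\ge-\theta$. Together with
\eqref{E:upper} and \eqref{E:V1}, this yields
\[
\limsup_{k\to\infty}\,\osc_{Q_\theta}M_k
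\le C_1(6\theta+2\theta^2)+2\theta^N\le(7C_1+2)\theta . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:linear}}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
We now return to the original mass function $M$. Choose
$\theta\in(0,\frac18]$ with $C_0\theta^\eps\le1$, and take $\delta$ from
Lemma~\ref{L:flat}. Fix $t_0\in[t_*,T)$. All constants below depend only on
$N,R,\tau,\Lambda,\eps,t_*$.

\medskip
\noindent\textbf{Step 1.} We first estimate the mass near the origin. Put
$\rho_j=\theta^j\rho_*$, and let $a_j$ be the maximum of $M$ on
$[0,\rho_j]\times[t_0-\rho_j^2,t_0]$. Then $a_{j+1}\le a_j\le m/\omega_N$. If
$a_j>0$, Proposition~\ref{P:every} shows that the pair
\[
a_j^{-1}M(\rho_jr,\,t_0+\rho_j^2t),\qquad \rho_j\,b(\rho_jr,\,t_0+\rho_j^2t)
\]
belongs to $\mathcal S^+$. For this pair, the integral in Lemma~\ref{L:flat}(2)
is the $j$th term of the series in Proposition~\ref{P:most}(1). That term
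exceeds $\delta$ for at most $C/\delta$ indices. For all other indices,
\[
a_{j+1}\le C_0\theta^Na_j\le\theta^{N-\eps}a_j .
\]
Hence $a_j\le Cm\,\theta^{j(N-\eps)}$, and so
\begin{equation}\label{E:center}
\max_{[0,\rho]\times[t_0-\rho^2,t_0]}M\le Cm\,\rho^{N-\eps}
\qquad\text{for }0<\rho\le\rho_* .
\end{equation}
Since $M\le m/\omega_N$ on $[0,R]$, it follows that
\begin{equation}\label{E:center2}
M(r,t_0)\le Cm\,r^{N-\eps}\qquad\text{for }0\le r\le R .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We next estimate the mass of thin shells. Let
$r_0\in(0,R]$ and $\rho_j=\theta^j\min\{\rho_*,r_0/8\}$. Note that
$\rho_0\ge cr_0$. Let $o_j$ be the oscillation of $M$ on
$[r_0-\rho_j,r_0+\rho_j]\times[t_0-\rho_j^2,t_0]$. Then
\[
o_0\le Cm\,r_0^{N-\eps}.
\]
This follows from \eqref{E:center} with $\rho=2r_0$ if $2r_0\le\rho_*$, and
from $0\le M\le2m/\omega_N$ otherwise.

Suppose that $o_j>0$. Subtract the minimum of $M$ on the $j$th rectangle,
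divide by $o_j$, and rescale the rectangle to $Q_1$. The rescaled drift is
$\rho_jq(r_0+\rho_jr,t_0+\rho_j^2t)$. Since $\rho_j\le r_0/8\le R/8$, estimate
\eqref{E:carleson} shows that the resulting pair belongs to $\mathcal S$. The
integral in Lemma~\ref{L:flat}(1) is the $j$th term of the series in
Proposition~\ref{P:most}(2). Thus $o_{j+1}\le\theta^{1-\eps}o_j$ for all but
$C/\delta$ indices, while $o_{j+1}\le o_j$ for every index. Consequently, for
$0<\rho\le\rho_0$,
\begin{equation}\label{E:shell}
M(r_0+\rho,t_0)-M(r_0-\rho,t_0)
\le C\Big(\frac{\rho}{\rho_0}\Big)^{1-\eps}o_0
\le Cm\,r_0^{N-1}\rho^{1-\eps}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} Let $x_0\in\overline\Omega$ and $r_0=|x_0|$. If
$r_0=0$ or $\rho>\rho_0$, then $B_\rho(x_0)\subset B_{C\rho}(0)$, and
\eqref{E:Morrey} follows from \eqref{E:center2}.

Now let $r_0>0$ and $\rho\le\rho_0$. Each sphere centered at the origin meets
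$B_\rho(x_0)$ in a set of area at most $C\rho^{N-1}$. By \eqref{E:shell},
\[
\int_{\Omega\cap B_\rho(x_0)}u(x,t_0)\,dx
\le C\Big(\frac{\rho}{r_0}\Big)^{N-1}\big(M(r_0+\rho,t_0)-M(r_0-\rho,t_0)\big)
\le Cm\,\rho^{N-\eps}.
\]
This proves Theorem~\ref{T:linear}.
\end{proof}

\section{Boundedness and global existence with sensitivity of arbitrary size}
\label{S:bdd}

In this section $(u,v)$ is the solution given by Proposition~\ref{P:local}, and
\eqref{E:decay} is assumed. The function $u$ solves \eqref{E:linear} on
$(0,T_{\max})$ with $\bb=\chi(v)\nabla v$.

\subsection{A technical lemma}

Define
\begin{equation}\label{E:Psi}
\Psi(s)\coloneqq\int_0^\infty\min\{s,\sigma\}\,\chi(\sigma)^2\,d\sigma,\qquad
\Lambda_0\coloneqq\int_0^\infty\sigma\,\chi(\sigma)^2\,d\sigma .
\end{equation}

\begin{lemma}\label{L:psi}
The function $\psi=\Psi(v)$ satisfies \eqref{E:H} with
$\Lambda=1+(1+\mu)\Lambda_0$.
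\end{lemma}

\begin{proof}
We have $\Psi'(s)=\int_s^\infty\chi^2$ and $\Psi''=-\chi^2$. Moreover,
$0\le s\Psi'(s)\le\Psi(s)\le\Lambda_0$. Multiplying the second equation of
\eqref{E:main} by $\Psi'(v)$ and using $f\ge0$, we get
\[
\tau\psi_t=\Delta\psi+\chi(v)^2|\nabla v|^2-\mu v\Psi'(v)+f(u)\Psi'(v)
\ge\Delta\psi+|\bb|^2-\mu\Lambda_0 .
\]
The boundary condition is inherited from $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Set $t_*=\min\{1,T_{\max}/3\}$ and $\eps=\min\{\frac12,\frac1{4\gamma}\}$. For
$T\in(2t_*,T_{\max})$, let
\[
U\coloneqq1+\max_{0\le t\le T}\|u(\cdot,t)\|_\infty .
\]
No constant below depends on $T$.

\medskip
\noindent\textbf{Step 1.} We bound $v$ in terms of $U$. We have
\[
v(\cdot,t)=e^{-\mu t/\tau}e^{t\Delta/\tau}v_0
+\frac1\tau\int_0^te^{-\mu(t-s)/\tau}e^{(t-s)\Delta/\tau}f(u(\cdot,s))\,ds .
\]
Since $0\le f(u)\le\nu U^\gamma$ and $\mu>0$, Lemma~\ref{L:semigroup} gives
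\begin{equation}\label{E:v-bound}
\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le CU^\gamma
\qquad\text{for }t_*\le t\le T .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We bound the heat flow starting from $u(\cdot,s)$. By
Lemma~\ref{L:psi}, Theorem~\ref{T:linear} applies. Let $s\in[t_*,T_{\max})$,
$\sigma\in(0,1]$ and $x\in\overline\Omega$. The upper bound in
Lemma~\ref{L:kernel} and \eqref{E:Morrey} give
\begin{equation}\label{E:heat}
\big(e^{\sigma\Delta}u(\cdot,s)\big)(x)
\le C\sigma^{-N/2}\sum_{k\ge0}e^{-ck^2}
\int_{\Omega\cap B_{(k+1)\sqrt\sigma}(x)}u(y,s)\,dy
\le C\sigma^{-\eps/2}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} We close the estimate. For $t\in[2t_*,T]$ and
$\sigma\in(0,t_*]$,
\[
u(\cdot,t)=e^{\sigma\Delta}u(\cdot,t-\sigma)
-\int_{t-\sigma}^te^{(t-s)\Delta}\nabla\cdot\big(u\chi(v)\nabla v\big)(\cdot,s)\,ds .
\]
By \eqref{E:heat}, \eqref{E:v-bound}, Lemma~\ref{L:semigroup} and the
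boundedness of $\chi$, there is $C_3>0$ such that
\[
\|u(\cdot,t)\|_\infty\le C\sigma^{-\eps/2}+C_3\,\sigma^{1/4}U^{1+\gamma}.
\]
Choose $\sigma=\min\{t_*,(2C_3U^\gamma)^{-4}\}$. The last term is then at most
$U/2$, and $\sigma^{-\eps/2}\le CU^{2\gamma\eps}\le CU^{1/2}$. Since $u$ is
continuous on $\overline\Omega\times[0,2t_*]$, we arrive at
\[
U\le C+CU^{1/2}+\frac U2 .
\]
Thus $U$ is bounded independently of $T$. By \eqref{E:v-bound}, so is
$\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}$ for $t\ge t_*$.
Proposition~\ref{P:local} now gives $T_{\max}=\infty$, and
Theorem~\ref{T:main} is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:power}]
In both cases \eqref{E:coeff} holds. The function $s\chi(s)^2$ is
$O(s^{1-2\beta})$, respectively $O(s^{-1}\log^{-2\sigma}s)$, as $s\to\infty$.
Hence \eqref{E:decay} holds, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{thebibliography}{99}

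\bibitem{AH} J. Ahn and S. Hwang, \textit{Keller--Segel--Navier--Stokes systems
involving general sensitivities with signal-dependent power-law decay},
arXiv:2603.07870.

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao, and M. Winkler,
\textit{Toward a mathematical theory of Keller--Segel models of pattern
formation in biological tissues}, Math. Models Methods Appl. Sci. \textbf{25}
(2015), 1663--1763.

\bibitem{C89} L. A. Caffarelli, \textit{Interior a priori estimates for
solutions of fully non-linear equations}, Ann. of Math. \textbf{130} (1989),
189--213.

\bibitem{CRS} L. Chen, I. Ruau, and W. Shen, \textit{Chemotaxis models with
signal-dependent sensitivity and a logistic-type source, I: Boundedness and
global existence}, arXiv preprint, December 2025.

\bibitem{F15} K. Fujie, \textit{Boundedness in a fully parabolic chemotaxis
system with singular sensitivity}, J. Math. Anal. Appl. \textbf{424} (2015),
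675--684.

\bibitem{FS16} K. Fujie and T. Senba, \textit{Global existence and boundedness
of radial solutions to a two dimensional fully parabolic chemotaxis system with
general sensitivity}, Nonlinearity \textbf{29} (2016), 2417--2450.

\bibitem{FS18} K. Fujie and T. Senba, \textit{A sufficient condition of
sensitivity functions for boundedness of solutions to a parabolic-parabolic
chemotaxis system}, Nonlinearity \textbf{31} (2018), 1639--1672.

\bibitem{JL} W. J\"ager and S. Luckhaus, \textit{On explosions of solutions to
a system of partial differential equations modelling chemotaxis}, Trans. Amer.
Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{L16} J. Lankeit, \textit{A new approach toward boundedness in a
two-dimensional parabolic chemotaxis system with singular sensitivity}, Math.
Methods Appl. Sci. \textbf{39} (2016), 394--404.

\bibitem{Le} M. Le, \textit{Boundedness in a chemotaxis system with nonlinear
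diffusion and singular sensitivity}, arXiv:2610.39507.

\bibitem{LY} P. Li and S.-T. Yau, \textit{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MY} M. Mizukami and T. Yokota, \textit{A unified method for
boundedness in fully parabolic chemotaxis systems with signal-dependent
sensitivity}, Math. Nachr. \textbf{290} (2017), 2648--2660.

\bibitem{M64} J. Moser, \textit{A Harnack inequality for parabolic differential
equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{NS} T. Nagai and T. Senba, \textit{Global existence and blow-up of
radial solutions to a parabolic-elliptic system of chemotaxis}, Adv. Math. Sci.
Appl. \textbf{8} (1998), 145--156.

\bibitem{SWY1} F. Shi, W. Wang, and G. Yang, \textit{Global regularity for the
chemotaxis--Stokes system with signal consumption in $\R^3$}, arXiv:2609.35204.

\bibitem{SWY2} F. Shi, W. Wang, and G. Yang, \textit{Global classical solutions
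for chemotaxis with signal consumption in bounded domains of arbitrary
dimension}, arXiv:2612.03707.

\bibitem{W10} M. Winkler, \textit{Absence of collapse in a parabolic chemotaxis
system with signal-dependent sensitivity}, Math. Nachr. \textbf{283} (2010),
1664--1673.

\bibitem{W10b} M. Winkler, \textit{Aggregation vs.\ global diffusive behavior
in the higher-dimensional Keller--Segel model}, J. Differential Equations
\textbf{248} (2010), 2889--2905.

\bibitem{W11} M. Winkler, \textit{Global solutions in a fully parabolic
chemotaxis system with singular sensitivity}, Math. Methods Appl. Sci.
\textbf{34} (2011), 176--190.

\bibitem{W13} M. Winkler, \textit{Finite-time blow-up in the higher-dimensional
parabolic-parabolic Keller--Segel system}, J. Math. Pures Appl. \textbf{100}
(2013), 748--767.

\end{thebibliography}

\end{document}
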